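\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[textwidth=16.5cm,textheight=23.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A Short Proof of Order One Convergence for the\\ Tamed Milstein Scheme with L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Sabanis obtained a mean-square rate close to one for a tamed Milstein scheme for L\'evy driven stochastic differential equations with super-linear drift. We give a short proof which yields rate exactly one under the same assumptions. The error is measured by the minimum of two quadratic functions, and as a result no moment of the scheme beyond the second is needed.
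\end{abstract}

\section{Introduction}
Stochastic differential equations (SDEs) with jumps describe quantities, such as asset prices, that are exposed both to small continual fluctuations and to occasional shocks; see \cite{CT}. As a rule they have to be solved numerically. For globally Lipschitz coefficients, strong schemes of all orders are treated in \cite{PB}.

If the drift grows super-linearly, the moments of the explicit Euler scheme may diverge \cite{HJK11}. Taming was introduced in \cite{HJK12} as a remedy and was developed further in \cite{S13}. It was carried over to the Milstein scheme in \cite{WG} and to Euler schemes with jumps in \cite{DKS}. Kumar and Sabanis \cite{KS} then constructed a tamed Milstein scheme with jumps. Their main theorem bounds its mean-square error by $Kn^{-1-2/(2+\delta)}$, where $1/n$ is the step size and $\delta>0$ depends on the available moments. Rates of the same kind are obtained in \cite{K} for super-linear diffusion coefficients and in \cite{BKRS} for McKean--Vlasov equations.

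The argument of \cite{KS} runs through fifteen lemmas. It first bounds high moments of the scheme and then expands all three coefficients along the scheme by It\^o's formula. The general convergence theorems of \cite{TZ, CGW} also require high moments of the scheme. Beyn, Isaak and Kruse \cite{BIK1, BIK2} showed that moments of the exact solution suffice if the one-step map satisfies a global stability estimate, as it does for projected and split-step methods. Taming, however, destroys such stability: for $b(x)=-x^3$, the one-sided Lipschitz constant of the tamed drift grows like $n^{1/3}$.

In this article we measure the distance between the solution $x$ and its approximation $y$ by
\begin{equation}\label{eq:V}
V(x,y):=\min\big\{4|x-y|^2,\ 1+|x|^2+|y|^2\big\},
\end{equation}
which is comparable to $|x-y|^2$. Where the first entry is the smaller one, $|y|$ is at most a multiple of $1+|x|$, so every power of $|y|$ in the local error is controlled by the exact solution. Where the second entry is smaller, one only has to know that second moments grow by a factor $1+K/n$ per step. This removes the high moments of the scheme. The It\^o expansions of the coefficients are replaced by Taylor's formula and by counting the jumps in one step. What remains are four short lemmas, and the loss $\delta$ does not arise.

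Several ingredients are known. Estimating the mean and the mean square of the local error separately is Milstein's idea \cite{M}, and relying on moments of the exact solution follows \cite{BIK1,BIK2}. The second moment bound for a tamed scheme is as in \cite{S13}. Taylor remainders are used for Milstein schemes without jumps in \cite{WG,KS19}. One-step Lyapunov inequalities and localisation are established tools for bounding moments of schemes \cite{HJ,JM}, and treating nearby and distant points separately by means of a truncated distance is familiar from ergodic theory \cite{HMS}. We are not aware of an earlier use of \eqref{eq:V} in error analysis.

Finally, we fix some notation. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and $xy$ is the inner product of two vectors. The derivative in the space variable is $D$, and $E_\tau$ is conditional expectation given $\mathscr F_\tau$. The letter $K$ stands for deterministic constants that may depend on the data of the problem and on the exponents considered, but not on $n$ or on points in time or space.

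\section{Main Results}
Fix $T>0$ and a filtered probability space $(\Omega,\{\mathscr F_t\}_{t\ge0},\mathscr F,P)$ with the usual conditions. Relative to this filtration, let $w$ be an $m$-dimensional Wiener process and $N$ an independent Poisson random measure with intensity $dt\,\nu(dz)$, where $(Z,\mathscr Z,\nu)$ is a measure space with $\nu(Z)<\infty$. Write $\tilde N$ for the compensated measure. The equation under study is
\begin{equation}\label{eq:sde}
x_t=\xi+\int_0^t b(x_s)\,ds+\int_0^t\sigma(x_s)\,dw_s+\int_0^t\!\int_Z\gamma(x_s,z)\,\tilde N(ds,dz),\qquad t\in[0,T].
\end{equation}
Here $\xi$ is $\mathscr F_0$-measurable, and $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$, $\gamma:\mathbb R^d\times Z\to\mathbb R^d$ are measurable and continuously differentiable in $x$. Integrands of stochastic integrals are always understood as left limits.

The hypotheses are those of \cite{KS}. They involve constants $p\ge2$ and $L,\chi>0$, and are required for all $x,y\in\mathbb R^d$.

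\begin{assumptionA}
$E|\xi|^p<\infty$.
\end{assumptionA}
\begin{assumptionA}
Each of $(x-y)(b(x)-b(y))$, $|\sigma(x)-\sigma(y)|^2$ and $\int_Z|\gamma(x,z)-\gamma(y,z)|^2\nu(dz)$ is at most $L|x-y|^2$.
\end{assumptionA}
\begin{assumptionA}
Both $|D\sigma(x)-D\sigma(y)|^2$ and $\int_Z|D\gamma(x,z)-D\gamma(y,z)|^2\nu(dz)$ are at most $L|x-y|^2$.
\end{assumptionA}
\begin{assumptionA}
$\int_Z|\gamma(x,z)|^p\nu(dz)\le L(1+|x|^p)$.
\end{assumptionA}
\begin{assumptionA}
$|Db(x)-Db(y)|\le L(1+|x|^\chi+|y|^\chi)|x-y|$.
\end{assumptionA}

Let $x^n$ be the tamed Milstein scheme of \cite{KS}, whose definition is recalled in Section \ref{sec:scheme}.

\begin{thm}\label{thm:main}
Suppose that A-1 to A-5 are satisfied and $p\ge6(\chi+2)$. Then, for every $n\in\mathbb N$,
$$
\sup_{0\le t\le T}E|x_t-x_t^n|^2\le Kn^{-2}.
$$
\end{thm}

\begin{remark}
Since $n^{-2}\le n^{-1-2/(2+\delta)}$ for every $\delta>0$, this contains \cite[Theorem 1]{KS}.
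\end{remark}

The proof is completed in Section \ref{sec:rate}. Without jumps, the same method also gives higher moments of the error.

\begin{thm}\label{thm:cont}
In the setting of Theorem \ref{thm:main}, let $\gamma\equiv0$ and put $q:=p/(3\chi+6)$. Then
$$
\sup_{0\le t\le T}E|x_t-x^n_t|^\ell\le Kn^{-\ell}\quad(0<\ell\le q),\qquad
E\sup_{0\le t\le T}|x_t-x^n_t|^\ell\le Kn^{-\ell}\quad(0<\ell<q).
$$
\end{thm}

\begin{remark}
Theorems 2 and 3 of \cite{KS} are these statements with the threshold $\max(2,q-2)\le q$ in place of $q$. Theorem \ref{thm:cont} is proved in Section \ref{sec:cont}, which is not needed for Theorem \ref{thm:main}.
\end{remark}

\subsection{Preliminary Observations}
From now on the hypotheses of Theorem \ref{thm:main} are in force and $\rho:=\chi+2$, so that $\rho>2$ and $p\ge6\rho$.

It is convenient to treat the two noises together. Put $f(x):=(\sigma(x),\gamma(x,\cdot))$. For a pair $g=(g',g'')\in\mathbb R^{d\times m}\times L^2(\nu;\mathbb R^d)$, and for processes of such pairs, write
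$$
\|g\|^2:=|g'|^2+\int_Z|g''(z)|^2\nu(dz),\qquad
\int g_s\,dM_s:=\int g'_s\,dw_s+\int\!\!\int_Z g''_s(z)\,\tilde N(ds,dz).
$$
Then \eqref{eq:sde} reads $dx_t=b(x_t)dt+f(x_t)dM_t$. For square integrable integrands, $\int_\tau^tg_s\,dM_s$ has $E_\tau$-mean zero, and It\^o's isometry states that $E_\tau|\int_\tau^tg_s\,dM_s|^2=\int_\tau^tE_\tau\|g_s\|^2ds$.

With derivatives taken for each fixed $z$, introduce the Taylor remainder
$$
Q_y(u):=f(y+u)-f(y)-Df(y)u=\int_0^1\big(Df(y+\theta u)-Df(y)\big)u\,d\theta .
$$
By A-2, $f$ is Lipschitz for the norm $\|\cdot\|$. Hence $\|f(y)\|\le K(1+|y|)$, and Fatou's lemma applied to difference quotients gives $\|Df(y)u\|\le K|u|$. Together with A-3, this yields
\begin{equation}\label{eq:Q}
\|Q_y(u)-Q_y(v)\|\le K|u-v|,\qquad \|Q_y(u)\|\le K\min(|u|,|u|^2).
\end{equation}
Likewise, A-5 gives $|Db(x)|\le K(1+|x|)^{\rho-1}$, $|b(x)|\le K(1+|x|)^\rho$ and
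\begin{equation}\label{eq:b}
\begin{aligned}
|b(x+u)-b(x)|&\le K(1+|x|+|u|)^{\rho-1}|u|,\\
|b(x+u)-b(x)-Db(x)u|&\le K(1+|x|+|u|)^{\rho-2}|u|^2 .
\end{aligned}
\end{equation}
We also use Taylor's inequality for the function $|\cdot|^\ell$ with $\ell\ge2$:
\begin{equation}\label{eq:power}
|u+v|^\ell\le|u|^\ell+\ell|u|^{\ell-2}uv+K\big(|u|^{\ell-2}|v|^2+|v|^\ell\big).
\end{equation}

By \cite[Theorem 1]{GK}, equation \eqref{eq:sde} has a unique adapted c\`adl\`ag solution if its coefficients are continuous in $x$ and satisfy $2(x-y)(b(x)-b(y))+\|f(x)-f(y)\|^2\le K|x-y|^2$ and $2xb(x)+\|f(x)\|^2\le K(1+|x|^2)$. Both inequalities follow from A-2. The next lemma contains all that we need to know about this solution.

\begin{lem}\label{lem:sde}
For $2\le \ell\le p$ and $0\le\tau\le t\le T$,
\begin{align}
E_\tau(1+|x_t|^\ell)&\le\exp(K(t-\tau))\,(1+|x_\tau|^\ell),\label{eq:mom}\\
E_\tau|x_t-x_\tau|^\ell&\le K(t-\tau)(1+|x_\tau|)^{\ell+\rho}.\label{eq:inc}
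\end{align}
In particular, $\sup_{t\le T}E|x_t|^p\le K$.
\end{lem}
\begin{proof}
Let $a$ be an $\mathscr F_\tau$-measurable vector. By It\^o's formula and \eqref{eq:power}, the process $|x_t-a|^\ell-|x_\tau-a|^\ell$, $t\ge\tau$, is the sum of a local martingale and of $\int_\tau^t\beta_s\,ds$, where
$$
\beta_s\le |x_s-a|^{\ell-2}\big(\ell(x_s-a)b(x_s)+K\|f(x_s)\|^2\big)+K\int_Z|\gamma(x_s,z)|^\ell\nu(dz).
$$
By A-2, $(x_s-a)b(x_s)\le L|x_s-a|^2+|b(a)||x_s-a|$. The last integral is at most $K(1+|x_s|)^\ell$, by A-4 and H\"older's inequality. Therefore
$$
\beta_s\le K(1+|b(a)|)(1+|a|+|x_s|)^\ell .
$$
For $a=0$, this shows that $\exp(-Kt)(1+|x_t|^\ell)$ is a non-negative local supermartingale for a suitable $K$. It is then a supermartingale, which is \eqref{eq:mom}. For $a=x_\tau$, localisation and Fatou's lemma give
$$
E_\tau|x_t-x_\tau|^\ell\le K(1+|x_\tau|)^\rho\int_\tau^tE_\tau(1+|x_\tau|+|x_s|)^\ell ds,
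$$
and \eqref{eq:inc} follows from \eqref{eq:mom}.
\end{proof}

\section{Tamed Milstein Scheme}\label{sec:scheme}
Let $h:=1/n$. The tamed drift is $\tilde b^n(y):=b(y)/(1+h|b(y)|^2)$. From its definition and A-2,
\begin{equation}\label{eq:tame}
|\tilde b^n(y)|\le h^{-1/2},\qquad y\tilde b^n(y)\le K(1+|y|^2),\qquad |b(y)-\tilde b^n(y)|\le h|b(y)|^3 .
\end{equation}
The scheme starts from $x_0^n=\xi$ and is built one step at a time. Let $\tau=kh<T$ be a grid point, $I:=[\tau,\min(\tau+h,T)]$ and $y:=x_\tau^n$. For $s,t\in I$, set $J_s:=\int_\tau^sf(y)\,dM_r$ and
\begin{align}
\tilde f_s&:=f(y)+Df(y)J_s+\int_\tau^s\!\int_ZQ_y(\gamma(y,z))\,N(dr,dz),\label{eq:ftilde}\\
x_t^n&:=y+(t-\tau)\tilde b^n(y)+\int_\tau^t\tilde f_s\,dM_s .\label{eq:scheme}
\end{align}

\begin{remark}
This is exactly the scheme of \cite[Section 3]{KS}. In the notation used there, $\tilde f=(\tilde\sigma,\tilde\gamma)$, and the three terms of \eqref{eq:ftilde} are $(\sigma,\gamma)$, $(\sigma_1+\sigma_2,\gamma_1+\gamma_2)$ and $(\sigma_3,\gamma_3)$.
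\end{remark}

All remaining lemmas refer to one such step and hold almost surely for all fixed $s,t\in I$.

\subsection{Moment Bounds}
We first show that $\tilde f_s$ has linear growth and agrees with $f(y+J_s)$ up to order $h$.

\begin{lem}\label{lem:f}
One has $E_\tau\|\tilde f_s\|^2\le K(1+|y|)^2$ and $E_\tau\|f(y+J_s)-\tilde f_s\|^2\le Kh^2(1+|y|)^4$.
\end{lem}
\begin{proof}
The noise after time $\tau$ is independent of $\mathscr F_\tau$, so we may regard $y$ as deterministic. The number $\Pi$ of points of $N$ in $(\tau,s]\times Z$ is a Poisson variable, whence $E\Pi\le Kh$ and $E[\Pi(\Pi-1)]\le Kh^2$. Let $g_1,\dots,g_\Pi$ be the values of $\gamma(y,\cdot)$ at the marks of these points, and let $S:=\sum_i|g_i|$. Then
$$
J_s=U+\sum_{i=1}^\Pi g_i,\qquad U:=\sigma(y)(w_s-w_\tau)-(s-\tau)\int_Z\gamma(y,z)\,\nu(dz),
$$
and $U$ is independent of $\Pi$. Given $\Pi$, each mark has law $\nu/\nu(Z)$ (if $\nu(Z)=0$, there are no marks). Consequently
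$$
E|U|^4\le Kh^2(1+|y|)^4,\qquad E(S^2\,|\,\Pi)\le K\Pi^2(1+|y|)^2 .
$$
The first claim follows, because $\|\tilde f_s\|\le K(1+|y|+|U|+S)$ by \eqref{eq:Q}.

For the second claim, note that
$$
f(y+J_s)-\tilde f_s=Q_y\Big(U+\sum_ig_i\Big)-\sum_iQ_y(g_i).
$$
By \eqref{eq:Q}, the norm of the right side is at most $K|U|^2$ if $\Pi=0$, at most $K|U|$ if $\Pi=1$, and at most $K(|U|+S)$ if $\Pi\ge2$. In the last case $\Pi^2\le2\Pi(\Pi-1)$. Hence its mean square is bounded by
\[
K\Big(E|U|^4+E|U|^2\,P(\Pi\ge1)+(1+|y|)^2E[\Pi(\Pi-1)]\Big)\le Kh^2(1+|y|)^4.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:second}
The scheme is square integrable, and $E_\tau|x_t^n|^2\le|y|^2+Kh(1+|y|^2)$.
\end{lem}
\begin{proof}
By induction over the steps we may assume that $E|y|^2<\infty$. It\^o's isometry gives
$$
E_\tau|x_t^n|^2=|y|^2+2(t-\tau)\,y\tilde b^n(y)+(t-\tau)^2|\tilde b^n(y)|^2+\int_\tau^tE_\tau\|\tilde f_s\|^2ds .
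$$
Now apply \eqref{eq:tame} and Lemma \ref{lem:f}.
\end{proof}

\begin{remark}
Under A-1 to A-5, the $p$th moment of the scheme may in fact be infinite. Take $d=m=1$, $\xi=0$, $b=0$, $\sigma=1$, Lebesgue measure on $Z=(0,1)$, and $\gamma(x,z)=\sin(xz^{-1/5})$. Since $z^{-4/5}$ is integrable, the assumptions hold for every $p$. On the first step, $\tilde f_s=(1,z^{-1/5}w_s)$. Let $t>0$ belong to this step, and condition on the event that $N$ has exactly one point $(\theta,\zeta)$ in $(0,t]\times Z$. Then
$$
x_t^n=w_t+\zeta^{-1/5}w_\theta-\frac54\int_0^tw_s\,ds,
$$
where $\zeta$ is uniform on $(0,1)$ and independent of $(w,\theta)$. Thus $E|x_t^n|^5=\infty$. The moment bound in \cite[Lemma 11]{KS} therefore needs a further hypothesis, such as higher integrability of $D\gamma$ in $z$ (a condition of this type is imposed in \cite{BKRS}). Our proof shows that the convergence theorem itself does not.
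\end{remark}

\section{Rate of Convergence}\label{sec:rate}
Let $e_t:=x_t-x_t^n$. For the step starting at $\tau$, we keep $y=x_\tau^n$ and put
$$
x:=x_\tau,\qquad e:=x-y,\qquad R:=1+|x|+|y|,\qquad \Gamma:=|e|+hR^{3\rho}.
$$
These variables are $\mathscr F_\tau$-measurable and act as constants under $E_\tau$. We do not need $\Gamma$ to be integrable. Note that $|e|^2$, $h|e|R^{3\rho}$ and $h^2R^{6\rho}$ are all at most $\Gamma^2$.

\begin{lem}\label{lem:step}
One has $eE_\tau(e_t-e)\le Kh\Gamma^2$ and $E_\tau|e_t-e|^2\le Kh\Gamma^2$. Consequently,
\begin{equation}\label{eq:step}
E_\tau|e_t|^2\le(1+Kh)|e|^2+Kh^3R^{6\rho}.
\end{equation}
\end{lem}
\begin{proof}
Write $e_t-e=A+B$, where
$$
A:=\int_\tau^t\big(b(x_s)-\tilde b^n(y)\big)ds,\qquad B:=\int_\tau^t\big(f(x_s)-\tilde f_s\big)dM_s .
$$
Both terms are square integrable by the preceding lemmas, and $E_\tau B=0$.

\emph{The drift.} We split the integrand of $A$ as
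\begin{equation}\label{eq:split}
b(x_s)-\tilde b^n(y)=\big(b(x_s)-b(x)\big)+\big(b(x)-b(y)\big)+\big(b(y)-\tilde b^n(y)\big).
\end{equation}
For the first term, let $u:=x_s-x$. By \eqref{eq:mom}, $|E_\tau u|=|\int_\tau^sE_\tau b(x_r)dr|\le KhR^\rho$. Then \eqref{eq:b} and \eqref{eq:inc} give
\begin{align*}
|E_\tau b(x_s)-b(x)|&\le K\big(R^{\rho-1}|E_\tau u|+R^{\rho-2}E_\tau|u|^2+E_\tau|u|^\rho\big)\le KhR^{2\rho},\\
E_\tau|b(x_s)-b(x)|^2&\le K\big(R^{2\rho-2}E_\tau|u|^2+E_\tau|u|^{2\rho}\big)\le KhR^{3\rho}.
\end{align*}
For the second term, A-2 gives $e(b(x)-b(y))\le L|e|^2$. Moreover, by \eqref{eq:b}, \eqref{eq:tame} and $|e|\le R$,
\begin{equation}\label{eq:two}
|b(x)-b(y)|^2\le K|e|R^{2\rho-1},\qquad |b(y)-\tilde b^n(y)|\le KhR^{3\rho}.
\end{equation}
Integrating over $[\tau,t]$, with the Cauchy--Schwarz inequality for the second line, we obtain
\begin{align*}
eE_\tau A&\le Kh\big(h|e|R^{2\rho}+|e|^2+h|e|R^{3\rho}\big)\le Kh\Gamma^2,\\
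E_\tau|A|^2&\le Kh^2\big(hR^{3\rho}+|e|R^{2\rho-1}+h^2R^{6\rho}\big)\le Kh\Gamma^2 .
\end{align*}

\emph{The noise.} By \eqref{eq:sde} and the definition of $J_s$,
\begin{equation}\label{eq:euler}
x_s-(y+J_s)=e+\int_\tau^sb(x_r)\,dr+\int_\tau^s\big(f(x_r)-f(y)\big)dM_r .
\end{equation}
Since $\|f(x_r)-f(y)\|\le K(|e|+|x_r-x|)$, Lemma \ref{lem:sde} shows that
$$
E_\tau|x_s-(y+J_s)|^2\le K\big(|e|^2+h^2R^{2\rho}+h(|e|^2+hR^{2+\rho})\big)\le K\Gamma^2.
$$
The Lipschitz property of $f$ and Lemma \ref{lem:f} now give
$$
E_\tau|B|^2\le K\int_\tau^t\Big(E_\tau|x_s-(y+J_s)|^2+E_\tau\|f(y+J_s)-\tilde f_s\|^2\Big)ds\le Kh\Gamma^2 .
$$
This proves the first two claims. Inequality \eqref{eq:step} follows by expanding $|e+(e_t-e)|^2$.
\end{proof}

One cannot simply take expectations in \eqref{eq:step}, because $R$ involves the scheme. This is where the function $V$ enters.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
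Let $V$ be given by \eqref{eq:V}. We claim that, on every step,
\begin{equation}\label{eq:key}
E_\tau V(x_t,x_t^n)\le(1+Kh)V(x,y)+Kh^3(1+|x|)^{6\rho}.
\end{equation}
We check this on two complementary $\mathscr F_\tau$-measurable events.

Suppose that $4|e|^2>1+|x|^2+|y|^2$. Then \eqref{eq:mom} with $\ell=2$ and Lemma \ref{lem:second} give
$$
E_\tau V(x_t,x_t^n)\le E_\tau\big(1+|x_t|^2+|x_t^n|^2\big)\le(1+Kh)\big(1+|x|^2+|y|^2\big)=(1+Kh)V(x,y).
$$

Suppose instead that $4|e|^2\le1+|x|^2+|y|^2$. Then $V(x,y)=4|e|^2$ and
$$
|y|^2\le2|x|^2+2|e|^2\le2|x|^2+\tfrac12\big(1+|x|^2+|y|^2\big).
$$
Thus $|y|^2\le1+5|x|^2$, and so $R\le K(1+|x|)$. Since $V(x_t,x_t^n)\le4|e_t|^2$, the claim now follows from \eqref{eq:step}.

Take expectations in \eqref{eq:key}. As $6\rho\le p$, Lemma \ref{lem:sde} yields
$$
EV(x_t,x_t^n)\le(1+Kh)\,EV(x_\tau,x_\tau^n)+Kh^3 .
$$
We have $V(\xi,\xi)=0$, and every $t\in[0,T]$ is reached in at most $nT+1$ steps. Hence
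$$
EV(x_t,x_t^n)\le(nT+1)(1+Kh)^{nT+1}Kh^3\le Kh^2 .
$$
The theorem follows, because $|e_t|^2\le2V(x_t,x_t^n)$.
\end{proof}

\section{Continuous Case}\label{sec:cont}
Now let $\gamma\equiv0$ and $q=p/(3\rho)\ge2$. We identify $f$ with $\sigma$, so that $J_s=\sigma(y)(w_s-w_\tau)$ and
$$
\tilde f_s=f(y)+Df(y)J_s=f(y+J_s)-Q_y(J_s).
$$
Keeping the notation of Section \ref{sec:rate}, write $[X]_\ell:=(E_\tau|X|^\ell)^{1/\ell}$ and $\osc X_\cdot:=\sup_{t\in I}|X_t-X_\tau|$. If $dX_t=\alpha_t\,dt+\beta_t\,dw_t$ on $I$ and $\ell\ge2$, the inequalities of Minkowski and Burkholder--Davis--Gundy give
\begin{equation}\label{eq:bdg}
[\osc X_\cdot]_\ell\le\int_I[\alpha_s]_\ell\,ds+K\Big(\int_I[\beta_s]_\ell^2\,ds\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:osc}
One has
$$
[\osc x_\cdot]_{2q}\le Kh(1+|x|)^\rho+Kh^{1/2}(1+|x|),\quad
[\osc x^n_\cdot]_q\le Kh^{1/2}(1+|y|),\quad
[\osc e_\cdot]_q\le Kh^{1/2}\Gamma .
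$$
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:bdg} and \eqref{eq:mom}, since $2q\rho\le p$. The second follows from \eqref{eq:bdg}, \eqref{eq:tame} and $[J_s]_{2q}\le Kh^{1/2}(1+|y|)$.

By the first bound, $[x_s-x]_{2q}\le Kh^{1/2}R^\rho$. Hence \eqref{eq:b}, \eqref{eq:mom} and the Cauchy--Schwarz inequality give $[b(x_s)-b(x)]_q\le Kh^{1/2}R^{2\rho}$. Combining this with \eqref{eq:split} and \eqref{eq:two}, we find
$$
[b(x_s)-\tilde b^n(y)]_q\le Kh^{-1/2}\Gamma .
$$
Next, \eqref{eq:bdg} applied to \eqref{eq:euler} gives $[x_s-(y+J_s)]_q\le K(|e|+hR^\rho)$, and therefore, by \eqref{eq:Q},
$$
[f(x_s)-\tilde f_s]_q\le K[x_s-(y+J_s)]_q+K[J_s]_{2q}^2\le K\Gamma .
$$
A final application of \eqref{eq:bdg} proves the third bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cont}}]
Apply \eqref{eq:power} with $\ell=q$ to $(u,v)=(e,e_t-e)$ and to $(u,v)=(y,x_t^n-y)$, and take $E_\tau$. The terms linear in $v$ are controlled by Lemma \ref{lem:step} and \eqref{eq:tame} respectively, and the others by Lemma \ref{lem:osc}. This gives
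\begin{equation}\label{eq:stepq}
E_\tau|e_t|^q\le|e|^q+Kh\Gamma^q,\qquad E_\tau|x_t^n|^q\le|y|^q+Kh(1+|y|)^q .
\end{equation}
Set
$$
W_t:=\min\big\{2^q|e_t|^q,\ 1+|x_t|^q+|x_t^n|^q\big\},\qquad G_\tau:=W_\tau+h^q(1+|x_\tau|)^p,
$$
so that $|e_t|^q\le2^{q-1}W_t$. We claim that
\begin{equation}\label{eq:keyq}
E_\tau W_t\le W_\tau+KhG_\tau,\qquad E_\tau(\osc e_\cdot)^q\le KhG_\tau .
\end{equation}

If $W_\tau=2^q|e|^q$, then $|y|^q\le2^{q-1}|x|^q+\frac12(1+|x|^q+|y|^q)$. Hence $R\le K(1+|x|)$ and $\Gamma^q\le KG_\tau$, so \eqref{eq:keyq} follows from the bounds on the error in \eqref{eq:stepq} and Lemma \ref{lem:osc}.

Otherwise $W_\tau=1+|x|^q+|y|^q$. The first claim then follows from \eqref{eq:mom} and the second bound in \eqref{eq:stepq}. For the second claim, use $\osc e_\cdot\le\osc x_\cdot+\osc x^n_\cdot$, Lemma \ref{lem:osc}, and the inequality $h(1+|x|)^\rho\le h^{1/2}\big(1+h(1+|x|)^{3\rho}\big)$.

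Iterating \eqref{eq:keyq} as in the proof of Theorem \ref{thm:main} gives $\sup_{t\le T}EW_t\le Kh^q$. By Jensen's inequality, this proves the first assertion of the theorem.

It also shows that $h\sum_\tau EG_\tau\le Kh^q$, the sum running over the grid points in $[0,T)$. By \eqref{eq:keyq}, the sequence $W_{kh}-Kh\sum_{j<k}G_{jh}$ is a supermartingale that starts at zero. Stopping it when $W_{kh}$ first exceeds $\lambda>0$ yields $P(\max_\tau W_\tau>\lambda)\le Kh^q/\lambda$. Furthermore,
$$
\sup_{t\le T}|e_t|^q\le K\max_\tau W_\tau+K\sum_\tau(\osc e_\cdot)^q,
$$
where each oscillation is taken over the step starting at $\tau$. By \eqref{eq:keyq}, the last sum has mean at most $Kh^q$. With Markov's inequality we conclude that $P(n\sup_{t\le T}|e_t|>\lambda)\le K\lambda^{-q}$ for all $\lambda>0$. Integrating this tail bound proves the second assertion.
\end{proof}

\begin{thebibliography}{99}
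\small

\bibitem{BIK1} W.-J. Beyn, E. Isaak and R. Kruse, Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes, \emph{J. Sci. Comput.} 67 (2016), 955--987.

\bibitem{BIK2} W.-J. Beyn, E. Isaak and R. Kruse, Stochastic C-stability and B-consistency of explicit and implicit Milstein-type schemes, \emph{J. Sci. Comput.} 70 (2017), 1042--1077.

\bibitem{BKRS} S. Biswas, C. Kumar, C. Reisinger and V. Schwarz, Milstein-type schemes for McKean--Vlasov SDEs driven by Brownian motion and Poisson random measure (with super-linear coefficients), arXiv:2411.11759.

\bibitem{CGW} Z. Chen, S. Gan and X. Wang, Mean-square approximations of L\'evy noise driven SDEs with super-linearly growing diffusion and jump coefficients, \emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019); arXiv:1812.03069.

\bibitem{CT} R. Cont and P. Tankov, \emph{Financial Modelling with Jump Processes}, Chapman \& Hall/CRC, 2004.

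\bibitem{DKS} K. Dareiotis, C. Kumar and S. Sabanis, On tamed Euler approximations of SDEs driven by L\'evy noise with applications to delay equations, \emph{SIAM J. Numer. Anal.} 54 (2016), 1840--1872.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On stochastic equations with respect to semimartingales I, \emph{Stochastics} 4 (1980), 1--21.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{HJ} M. Hutzenthaler and A. Jentzen, Numerical approximations of stochastic differential equations with non-globally Lipschitz continuous coefficients, \emph{Mem. Amer. Math. Soc.} 236 (2015); arXiv:1203.5809.

\bibitem{HJK11} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients, \emph{Proc. R. Soc. A} 467 (2011), 1563--1576.

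\bibitem{HJK12} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012), 1611--1641.

\bibitem{JM} T. Johnston and P. Monmarch\'e, A Lyapunov-tamed Euler method for singular SDEs, arXiv:2601.16878.

\bibitem{K} C. Kumar, Milstein-type schemes of SDE driven by L\'evy noise with super-linear diffusion coefficients, arXiv:1707.02343.

\bibitem{KS} C. Kumar and S. Sabanis, On tamed Milstein schemes of SDEs driven by L\'evy noise, \emph{Discrete Contin. Dyn. Syst. Ser. B} 22 (2017), 421--463. Statement numbers refer to arXiv:1407.5347.

\bibitem{KS19} C. Kumar and S. Sabanis, On Milstein approximations with varying coefficients: the case of super-linear diffusion coefficients, \emph{BIT} 59 (2019), 929--968.

\bibitem{M} G. N. Milstein, A theorem on the order of convergence of mean-square approximations of solutions of systems of stochastic differential equations, \emph{Theory Probab. Appl.} 32 (1987), 738--741.

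\bibitem{PB} E. Platen and N. Bruti-Liberati, \emph{Numerical Solution of Stochastic Differential Equations with Jumps in Finance}, Springer, 2010.

\bibitem{S13} S. Sabanis, A note on tamed Euler approximations, \emph{Electron. Commun. Probab.} 18 (2013); arXiv:1303.5504.

\bibitem{TZ} M. V. Tretyakov and Z. Zhang, A fundamental mean-square convergence theorem for SDEs with locally Lipschitz coefficients and its applications, \emph{SIAM J. Numer. Anal.} 51 (2013), 3135--3162.

\bibitem{WG} X. Wang and S. Gan, The tamed Milstein method for commutative stochastic differential equations with non-globally Lipschitz continuous coefficients, \emph{J. Difference Equ. Appl.} 19 (2013), 466--490.

\end{thebibliography}
\end{document}
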